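\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\Dinf{\Delta_{\infty}}
\def\DN{\Delta^N_{\infty}}
\def\cL{\mathcal{L}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Sobolev regularity for the inhomogeneous infinity Laplacian]{Sharp Sobolev regularity for semiconcave solutions of the inhomogeneous infinity Laplace equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in any dimension, every semiconcave viscosity solution of $-\Dinf u=f(x,u,\nabla u)$, with $f$ smooth, has second derivatives locally in weak $L^{3/2}$. This applies to the Dirichlet problem with constant source for the normalized infinity Laplacian on a convex domain of $\R^n$, where the exponent $3/2$ is optimal. We also prove that the Hessian of that solution is locally in $L^{3(n-1)/2}$ exactly when the domain is stadium-like.
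\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded convex open subset of $\R^n$, $n\ge2$. We study the second derivatives of the solution to
\begin{equation}\label{f:dir}
\begin{cases}
-\DN u=1 &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega,
\end{cases}
\end{equation}
and, more generally, those of semiconcave local solutions to
\begin{equation}\label{f:gen}
-\Dinf u=f(x,u,\nabla u).
\end{equation}
Here $\Dinf u=\langle\nabla^2u\,\nabla u,\nabla u\rangle$ and $\DN u=|\nabla u|^{-2}\Dinf u$. Both equations are understood in the viscosity sense, recalled in Section~\ref{secprel}. Problem \eqref{f:dir} describes tug-of-war with a constant running payoff, and it is well posed by \cite{PSSW,LW,AS}.

First derivatives are by now fairly well understood. Planar infinity harmonic functions are $C^1$ by Savin \cite{Sav}, $C^{1,\alpha}$ by Evans and Savin \cite{EvSav}, and $C^{1,1/3}$ by a recent theorem of Xu \cite{Xu}. In higher dimensions, Evans and Smart \cite{EvSm} proved everywhere differentiability, and the preprint \cite{OA} gives a $C^{1,\alpha}$ estimate with a non-explicit exponent. For problem \eqref{f:dir}, Crasta and Fragal\`a \cite{CFe} proved that $\sqrt u$ is concave, and deduced that $u$ is locally semiconcave and of class $C^1$. The same authors treated the non-normalized operator in \cite{CFd,CFs}.

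Much less is known about second derivatives. Aronsson's solution $|x_1|^{4/3}-|x_2|^{4/3}$ suggests that $\nabla^2u$ should lie in weak $L^{3/2}$ and $\nabla|\nabla u|^2$ in weak $L^3$. In the plane, Koch, Zhang and Zhou \cite{KZZ} proved that $|\nabla u|^2\in W^{1,2}_\loc$ for infinity harmonic functions, and conjectured that $2$ can be replaced by any exponent below $3$. They considered the inhomogeneous planar equation in \cite{KZZ2}. Peng, Zhang and Zhou \cite{PZZ} showed that, for certain convex rings, the Hessian of the infinity harmonic potential is a measure. For problem \eqref{f:dir} the Hessian is a measure by semiconcavity. To our knowledge, it was not known whether this measure can have a singular part.

We prove two results. The first, Theorem~\ref{t:main}, states that in every dimension a locally semiconcave solution of \eqref{f:gen} satisfies
\[
\nabla^2u\in L^{3/2,\infty}_\loc,\qquad \nabla|\nabla u|^2\in L^{3,\infty}_\loc .
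\]
So the hypothesis from which $C^1$ regularity is derived in \cite{CFd,CFe} already forces both of the expected endpoint estimates. The theorem is local and involves no boundary condition. Its proof regards $u$ as a stationary state of a viscous parabolic flow, which preserves semiconcavity for a short time. Along the flow we derive an integral inequality for the Laplacian. The inequality is exact for Hessians of rank one, and the error made in higher rank is controlled by the null Lagrangian $(\Delta u)^2-|\nabla^2u|^2$. In the plane this is twice the Hessian determinant, whose divergence structure is the main tool of \cite{KZZ}.

The second result, Theorem~\ref{t:rig}, concerns the domains on which the solution of \eqref{f:dir} is more regular. By \cite{CFs}, it is of class $C^{1,1}$ exactly when $\Omega$ is stadium-like. We show that $\nabla^2u\in L^{3(n-1)/2}_\loc$ is enough for this conclusion. In the plane, the two theorems give a complete alternative: either $\Omega$ is a disc or a stadium, or $\nabla^2 u$ belongs to $L^{3/2,\infty}_\loc$ but not to $L^{3/2}_\loc$. It follows that the exponent $3/2$ is optimal for \eqref{f:dir} in every dimension.

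The one-sided bound is essential to our method. We do not prove Sobolev regularity for arbitrary infinity harmonic functions, nor the $C^{1,1/3}$ conjecture for $n\ge3$.

Section~\ref{secprel} collects definitions and known results. Section~\ref{secsob} contains the Sobolev estimate. Section~\ref{secrig} deals with stadium-like domains and optimality.

\section{Preliminaries}\label{secprel}

In this section we fix the notion of solution and list the facts that we take from the literature. For a symmetric matrix $A$ we write $A[\xi,\xi']=\langle A\xi,\xi'\rangle$, and $|A|$ is its Euclidean norm. Similar notation is used for third derivatives.

A continuous function $u$ is a \emph{viscosity solution} of \eqref{f:gen} if
\[
-\Dinf\varphi(x)\le f(x,u(x),\nabla\varphi(x))
\]
whenever $\varphi\in C^2$ touches $u$ from above at $x$, and the opposite inequality holds whenever $\varphi$ touches $u$ from below. It is a viscosity solution of $-\DN u=1$ if it solves \eqref{f:gen} with $f(x,z,p)=|p|^2$ and satisfies one more condition. Namely, at contact points where $\nabla\varphi(x)=0$, we require $\lambda_{\max}(\nabla^2\varphi(x))\ge-1$ in the first case and $\lambda_{\min}(\nabla^2\varphi(x))\le-1$ in the second.

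A function $u$ is \emph{semiconcave with constant $K$} in a convex open set if $\frac K2|x|^2-u$ is convex there. It is \emph{locally semiconcave} if this holds near every point, with $K$ depending on the point. Such a function is locally Lipschitz. By Alexandrov's theorem it has a second order expansion almost everywhere, whose matrix is the density of the absolutely continuous part of $\nabla^2u$. Hence a locally semiconcave viscosity solution of \eqref{f:gen} in $W^{2,1}_\loc$ satisfies the equation almost everywhere.

If $\varphi\in W^{2,1}(B_{2r})$ is convex, then
\begin{equation}\label{f:osc}
\osc_{B_r}\nabla\varphi\le \frac{C(n)\,r}{|B_{2r}|}\int_{B_{2r}}\Delta\varphi .
\end{equation}
To see this, choose an affine $\ell$ by Poincar\'e's inequality, and apply to $\varphi-\ell$ the bound of the gradient of a convex function by its $L^1$ norm \cite[Section 6.3]{EG}.

Let $d$ be the distance from $\partial\Omega$, and let $\rho=\max_{\overline\Omega} d$. The \emph{high ridge} is the set $\{d=\rho\}$. The \emph{cut locus} is the closure of the set of points of $\Omega$ where $d$ is not differentiable. Following \cite{CFs}, a bounded convex open set is \emph{stadium-like} if these two sets coincide. In the plane, such a set is a tubular neighbourhood of a segment or of a point.

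\begin{proposition}[Crasta--Fragal\`a]\label{p:known}
Let $\Omega$ be a bounded convex open set and let $u$ solve \eqref{f:dir}.
\begin{itemize}
\item[(a)] The function $u$ is positive, locally semiconcave and $C^1$ in $\Omega$, and $\sqrt u$ is concave \cite[Remark 5, Theorem 6, Proposition 13, Theorem 16]{CFe}.
\item[(b)] One has $\max u=\frac12\rho^2$ and $u\le\frac12\big(\rho^2-(\rho-d)^2\big)$ \cite[Proposition 12 and proof of Theorem 3]{CFs}.
\item[(c)] The function $u$ is $C^{1,1}$ in $\Omega$ if and only if $\Omega$ is stadium-like \cite[Theorem 4]{CFs}.
\end{itemize}
The solution of $-\Dinf u=1$ in $\Omega$ with zero boundary values is also locally semiconcave; see \cite{CFd} and \cite[Section 2 and Lemma 13]{CFs}.
\end{proposition}

\section{Sobolev regularity of semiconcave solutions}\label{secsob}

This section is devoted to the following result, in which $\Omega$ need not be convex.

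\begin{theorem}\label{t:main}
Let $\Omega\subset\R^n$ be open and let $f\in C^\infty(\Omega\times\R\times\R^n)$. Let $u$ be a locally semiconcave viscosity solution of \eqref{f:gen} in $\Omega$. Then $u\in W^{2,1}_\loc(\Omega)$, and for every compact set $G\subset\Omega$ there is a constant $C$ such that, for all $M>0$,
\begin{align}
\big|\{x\in G:\ |\nabla^2u|>M\}\big|&\le C\,M^{-3/2},\label{f:w32}\\
\big|\{x\in G:\ |\nabla|\nabla u|^2|>M\}\big|&\le C\,M^{-3}.\label{f:w3}
\end{align}
In particular, $u\in W^{2,q}_\loc(\Omega)$ and $|\nabla u|^2\in W^{1,2q}_\loc(\Omega)$ for $1\le q<3/2$.
\end{theorem}

Replacing $u$ by $-u$ gives the same statement for semiconvex solutions. Proposition~\ref{p:known} yields the following consequence.

\begin{corollary}\label{c:convex}
Let $\Omega\subset\R^n$ be bounded, open and convex. Then \eqref{f:w32} and \eqref{f:w3} hold for the solution of \eqref{f:dir}, and for the solution of $-\Dinf u=1$ with zero boundary values.
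\end{corollary}

The proof of Theorem~\ref{t:main} has four steps.
\begin{itemize}
\item[Step 1.] We approximate $u$ by smooth, uniformly semiconcave solutions of a viscous parabolic equation on a torus.
\item[Step 2.] We show that their Hessians behave like matrices of rank one, up to an error bounded in $L^1$.
\item[Step 3.] We prove a uniform tail estimate for their Laplacians.
\item[Step 4.] We let the viscosity tend to zero.
\end{itemize}

Fix a ball $B_{3r}\Subset\Omega$; all balls in this section are concentric with it. We regard $B_{3r}$ as a subset of the torus $\T=\R^n/(8r\mathbb Z)^n$. Constants denoted by $C$, and those implicit in $O(\cdot)$, do not depend on $\e$, $t$ or $M$.

\medskip
\noindent\textbf{Step 1.} The elliptic regularization with boundary values $u$ has no evident reason to be uniformly semiconcave. We use an evolution equation instead, switched off outside a ball.

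\begin{proposition}\label{p:approx}
There exist $K\ge1$, $T>0$ and functions $v^\e\in C^\infty(\T\times[0,T])$, $0<\e\le1$, such that:
\begin{itemize}
\item[(i)] $|v^\e|+|\nabla v^\e|\le K$ and $\nabla^2v^\e\le K I$ in $\T\times[0,T]$;
\item[(ii)] $v^\e_t=\Dinf v^\e+f(x,v^\e,\nabla v^\e)+\e\Delta v^\e$ in $B_r\times[0,T]$;
\item[(iii)] $v^\e(x,t)\to u(x)$ uniformly in $B_r\times[0,T]$ as $\e\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\zeta,\chi\in C_c^\infty(B_{3r};[0,1])$ with $\zeta=1$ in $B_r$ and $\chi=1$ near the support of $\zeta$. Set $\bar u=\chi u$ and $F=\zeta^2f$, extended periodically. Since $u$ is Lipschitz and semiconcave in $B_{3r}$, the product rule shows that $\bar u$ is Lipschitz and semiconcave on $\T$. Moreover, $\bar u$ is a stationary viscosity solution of
\begin{equation}\label{f:limit}
v_t=\zeta^2\Dinf v+F(x,v,\nabla v)\qquad\text{on }\T .
\end{equation}
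Indeed, $\bar u=u$ near every point where $\zeta\ne0$, and the right-hand side vanishes at all other points.

Let $v=v^\e$ solve
\begin{equation}\label{f:flow}
v_t=\zeta^2\Dinf v+F(x,v,\nabla v)+\e\Delta v ,
\end{equation}
with initial datum the mollification of $\bar u$ at scale $\e$. This equation is uniformly parabolic for bounded gradients. By the standard theory \cite[Chapters IV and VI]{LSU}, a smooth solution exists for a short time, and it can be continued as long as $v$ and $\nabla v$ stay bounded.

\smallskip
\emph{The semiconcavity bound.} We use a Bernstein argument. The gradient term below plays the same role as in the semiconcavity estimates of \cite{IL}. Put
\[
m_0(t)=\max_\T|v(\cdot,t)|,\qquad m(t)=\max_{x\in\T,\ |e|=1}\Big(v_{ee}+\tfrac12|\nabla v|^2\Big).
\]
These functions are locally Lipschitz, and their initial values are bounded by some $m_*$ independent of $\e$. Since $\nabla^2v\le mI$ and $v$ is periodic, we have $|\partial_iv|\le4rm$ for every $i$. We claim that $m_0'\le C$ and $m'\le C$ almost everywhere, as long as $m_0,m\le m_*+1$. The claim gives a common existence time $T$ and property (i).

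For $m_0$ it suffices to evaluate \eqref{f:flow} at an extremum point of $v$. For $m$, fix a time of differentiability and a maximizing pair $(x,e)$. Write $p=\nabla v$, $A=\nabla^2v$ and $Q=v_{ee}+\frac12|p|^2$, so that $m'=Q_t$ at $x$. At this point $Ae=\lambda e$, where $\lambda=m-\frac12|p|^2$ is bounded. Also $\nabla Q=0$, that is, $\nabla v_{ee}=-Ap$. Define
\[
\cL_\zeta\varphi=\zeta^2\big(\nabla^2\varphi[p,p]+2\langle Ap,\nabla\varphi\rangle\big)+\langle F_p,\nabla\varphi\rangle+\e\Delta\varphi .
\]
Differentiating \eqref{f:flow} once and twice, we find at $x$
\begin{align*}
(\partial_t-\cL_\zeta)\tfrac12|p|^2&=-\zeta^2|Ap|^2-\e|A|^2+2\zeta\langle\nabla\zeta,p\rangle A[p,p]+O(1),\\
(\partial_t-\cL_\zeta)v_{ee}&=\zeta^2\big(4\nabla^3v[p,Ae,e]+2A[Ae,Ae]\big)\\
&\quad+4\zeta\zeta_e\big(\nabla^3v[p,p,e]+2\langle Ap,Ae\rangle\big)+2(\zeta_e^2+\zeta\zeta_{ee})A[p,p]+O(1).
\end{align*}
Here $A[Ae,Ae]=\lambda^3$ and $\langle Ap,Ae\rangle=\lambda^2\langle p,e\rangle$ are bounded, and
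\[
\nabla^3v[p,Ae,e]=\lambda\langle p,\nabla v_{ee}\rangle=-\lambda A[p,p].
\]
Since $\nabla Q=0$ and $\Delta Q\le0$, we obtain
\begin{equation}\label{f:Qt}
Q_t\le S-\zeta^2|Ap|^2+C(1+\zeta|Ap|),
\end{equation}
where
\[
S=\zeta^2\nabla^2Q[p,p]+4\zeta\zeta_e\nabla^3v[p,p,e]+2\zeta_e^2A[p,p].
\]
To bound $S$, observe that
\[
\Psi(y,\xi)=\nabla^2v(y)[\xi,\xi]+\big(\tfrac12|\nabla v(y)|^2-m\big)|\xi|^2
\]
is nonpositive and vanishes at $(x,e)$. Hence its second derivative at $(x,e)$ in the direction $(\zeta p,\zeta_ep)$ is nonpositive. This reads
\[
S+4\zeta\zeta_e\langle e,p\rangle A[p,p]-2\zeta_e^2\lambda|p|^2\le0 .
\]
So $S\le C(1+\zeta|Ap|)$, and \eqref{f:Qt} gives $Q_t\le C$. This proves (i). Property (ii) holds by construction.

\smallskip
\emph{Convergence.} The matrix $KI-\nabla^2v^\e$ is nonnegative, and its trace has integral $nK|\T|$. Therefore $\nabla^2v^\e$ and $v^\e_t$ are bounded in $L^1(\T)$, uniformly in $t$ and $\e$. Together with the Lipschitz bound in $x$, this makes the family $v^\e$ equicontinuous. Any uniform limit $v$, as $\e\to0$, is a viscosity solution of \eqref{f:limit}. It is Lipschitz in $x$ and has initial datum $\bar u$.

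It remains to check that $v=\bar u$. Let $L$ be a Lipschitz constant for $F$ on the compact set of arguments that can occur, and let $\Lambda=L+1$. Suppose that $v>\bar u$ somewhere. Then, for a small fixed $\eta>0$, the function
\[
e^{-\Lambda t}\big(v(x,t)-\bar u(y)\big)-\frac{|x-y|^2}{2\delta}-\frac{\eta}{T-t}
\]
has a maximum at least $c>0$, with $c$ independent of $\delta$. At a maximum point, the vector $q=e^{\Lambda t}(x-y)/\delta$ satisfies $|q|\le K$, and $t>0$ if $\delta$ is small. The parabolic theorem on sums \cite[Theorem 8.3]{CIL} provides matrices $X,Y$ such that $X[\xi,\xi]-Y[\xi',\xi']\le C|\xi-\xi'|^2/\delta$ for all $\xi,\xi'$, and
\[
\Lambda\big(v(x,t)-\bar u(y)\big)\le\zeta(x)^2X[q,q]-\zeta(y)^2Y[q,q]+F(x,v(x,t),q)-F(y,\bar u(y),q).
\]
Take $\xi=\zeta(x)q$ and $\xi'=\zeta(y)q$. Since $|x-y|\le C\delta$, we get $c\le v(x,t)-\bar u(y)\le C\delta$, which is false for small $\delta$. The inequality $v\ge\bar u$ is proved in the same way.
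\end{proof}

\medskip
\noindent\textbf{Step 2.} For $v=v^\e$ we keep the notation $p=\nabla v$, $A=\nabla^2v$. Let $\nu_1,\dots,\nu_n\ge0$ be the eigenvalues of $KI-A$, and set
\[
h=\Delta v,\qquad w=(n+1)K-h,\qquad \sigma=\sum_{i\ne j}\nu_i\nu_j,\qquad E=w+\sigma .
\]
Thus $w=K+\sum_i\nu_i\ge1$, $\sigma\ge0$, $|A|\le Cw$ and $h=-w+O(1)$.

\begin{lemma}\label{l:rank}
At every time $\int_\T E\le C$. Moreover, pointwise,
\begin{equation}\label{f:rank}
h^2-|A|^2=O(E),\qquad |A|^2=w^2+O(E),\qquad h|A|^2-\tr A^3=O(wE).
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\sum_i\nu_i$. Expanding $\sigma=s^2-\sum_i\nu_i^2$, we find
\[
\sigma=n(n-1)K^2-2(n-1)Kh+h^2-|A|^2 .
\]
Both $h$ and $h^2-|A|^2=\dv(hp-Ap)$ have zero integral on $\T$. This gives the integral bound, and the same formula gives the first two relations in \eqref{f:rank}. Next,
\[
0\le s^3-\sum_i\nu_i^3=\sum_i\nu_i(s-\nu_i)(s+\nu_i)\le2s\sigma .
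\]
Hence $\tr A^3=-\sum_i\nu_i^3+O(w^2)=-w^3+O(wE)$. Since also $h|A|^2=-w^3+O(wE)$, the third relation follows.
\end{proof}

\medskip
\noindent\textbf{Step 3.} We come to the main estimate.

\begin{proposition}\label{p:tail}
Let $\phi\in C_c^\infty(B_r)$ be nonnegative. There is a constant $C$ such that, for all $\e\in(0,1]$ and $M>1$,
\[
\int_0^T\!\!\int_{\{w\ge M\}}\phi\,w\,dx\,dt\le C\,M^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $D=\langle p,\nabla\rangle$ denote differentiation along the gradient of $v$. Since $\dv p=h$, for every Lipschitz function $\varphi$ with compact support we have
\begin{equation}\label{f:parts}
\int D\varphi=-\int h\,\varphi .
\end{equation}

\emph{The equation for $w$.} A direct computation gives
\[
\Delta(\Dinf v)=\nabla^2h[p,p]+2\langle Ap,\nabla h\rangle+2D|A|^2+2\tr A^3 ,
\]
and $\Delta[f(x,v,p)]=\langle f_p,\nabla h\rangle+O(w^2)$. Taking the Laplacian of equation (ii) in Proposition~\ref{p:approx}, we get in $B_r$
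\begin{equation}\label{f:w}
w_t=\cL w-2D|A|^2-2\tr A^3+O(w^2),
\end{equation}
where
\[
\cL\varphi=D(D\varphi)+\langle Ap+f_p,\nabla\varphi\rangle+\e\Delta\varphi .
\]
Now $\dv(Ap)=Dh+|A|^2$, so the third derivatives of $v$ cancel in the formal adjoint of $\cL$:
\begin{equation}\label{f:adj}
\cL^*\phi=\phi\,(h^2-|A|^2)+2h\,D\phi+\nabla^2\phi[p,p]-\dv(\phi f_p)+\e\Delta\phi=O(E).
\end{equation}

\emph{The test functions.} For $s\ge1$ define $\psi(s)=\min\{s,M\}^{1/2}$. Let $g\in C^{1,1}$ vanish on $[M,\infty)$ and satisfy $g''(s)=\frac12s^{-5/2}$ for $s<M$. We set $\psi'(M)=g''(M)=0$, which is harmless because $\nabla w=0$ almost everywhere on $\{w=M\}$. Then
\begin{equation}\label{f:g}
\psi'=s^2g'',\qquad 0\le\psi\le s,\qquad g,\,g''\ge0,\qquad g+s|g'|+s^2g''\le2 .
\end{equation}
The choice of these functions is dictated by the identity
\begin{equation}\label{f:cancel}
2s\,\psi(s)-4s^4g''(s)=
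\begin{cases}
0 &\text{if } s<M,\\
2M^{1/2}s &\text{if } s\ge M.
\end{cases}
\end{equation}
From now on $g$, $\psi$ and their derivatives are evaluated at $w$, and integrals are over $B_r$.

\smallskip
\emph{The inequality.} Multiply \eqref{f:w} by $\phi g'$ and integrate. Since
\[
g'\cL w=\cL g-g''\big((Dw)^2+\e|\nabla w|^2\big),
\]
we obtain
\[
\frac{d}{dt}\int\phi g\le\int g\,\cL^*\phi-\int\phi g''(Dw)^2-2\int\phi g'\big(D|A|^2+\tr A^3\big)+C\int|g'|w^2 .
\]
The first and last terms on the right are bounded, by \eqref{f:adj}, \eqref{f:g} and Lemma~\ref{l:rank}. By \eqref{f:parts}, the third term equals
\[
2\int\phi g''|A|^2Dw+2\int\phi g'\big(h|A|^2-\tr A^3\big)+2\int g'|A|^2D\phi .
\]
The last two integrands are $O(|g'|wE)=O(E)$ by \eqref{f:rank} and \eqref{f:g}. Therefore
\begin{equation}\label{f:first}
\frac{d}{dt}\int\phi g+\int\phi g''\big[(Dw)^2-2|A|^2Dw\big]\le C .
\end{equation}
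A second application of \eqref{f:parts}, with $\varphi=\phi\psi$, gives
\[
\int\phi g''w^2Dw=\int\phi\,D\psi=-\int\psi\,(\phi h+D\phi)=\int\phi\,w\psi+O(1).
\]
We add and subtract twice this identity in \eqref{f:first}, and complete the square:
\begin{align*}
\int\phi g''\big[(Dw)^2-2|A|^2Dw\big]
&=\int\phi g''\big[(Dw)^2-2(|A|^2+w^2)Dw\big]+2\int\phi\,w\psi+O(1)\\
&\ge\int\phi\big[2w\psi-g''(|A|^2+w^2)^2\big]-C .
\end{align*}
By \eqref{f:rank}, $(|A|^2+w^2)^2=4w^4+O(w^2E)$. The resulting error $g''w^2E$ has bounded integral. In view of \eqref{f:cancel}, we arrive at
\[
\frac{d}{dt}\int\phi g+2M^{1/2}\int_{\{w\ge M\}}\phi\,w\le C .
\]
Since $0\le g\le2$, integration over $[0,T]$ completes the proof.
\end{proof}

\medskip
\noindent\textbf{Step 4.} Consider the time averages
\[
u^\e=\frac1T\int_0^Tv^\e\,dt,\qquad w^\e=(n+1)K-\Delta u^\e .
\]
Then $u^\e\to u$ uniformly in $B_r$, and $|\nabla^2u^\e|\le Cw^\e$. Choose $\phi=1$ in $B_{r/2}$. Proposition~\ref{p:tail} and Jensen's inequality give
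\begin{equation}\label{f:equi}
\int_{B_{r/2}}(w^\e-M)_+\le CM^{-1/2}\qquad\text{for all }M>1 .
\end{equation}
Hence the Hessians $\nabla^2u^\e$ are equi-integrable in $B_{r/2}$. By the Dunford--Pettis theorem, $u\in W^{2,1}(B_{r/2})$, and the Hessians converge weakly in $L^1$ to $\nabla^2u$.

The left-hand side of \eqref{f:equi} is weakly lower semicontinuous, so the same bound holds for $w^0=(n+1)K-\Delta u$. Consequently
\[
|\{w^0>2M\}\cap B_{r/2}|\le CM^{-3/2}.
\]
Since $|\nabla^2u|\le Cw^0$, this proves \eqref{f:w32} in $B_{r/2}$. For bounded $M$ that estimate is trivial.

Finally, let $N=KI-\nabla^2u\ge0$. The equation holds almost everywhere, so $N[\nabla u,\nabla u]=K|\nabla u|^2+f\le C$. Therefore
\begin{equation}\label{f:cs}
|N\nabla u|^2\le(\tr N)\,N[\nabla u,\nabla u]\le Cw^0 .
\end{equation}
As $\nabla|\nabla u|^2=2(K\nabla u-N\nabla u)$, estimate \eqref{f:w3} follows in $B_{r/2}$. A finite covering of $G$ concludes the proof of Theorem~\ref{t:main}. \qed

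\section{Stadium-like domains and optimality}\label{secrig}

In this section we return to problem \eqref{f:dir}, and determine when its solution is much more regular than Corollary~\ref{c:convex} predicts.

\begin{theorem}\label{t:rig}
Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and convex, and let $u$ solve \eqref{f:dir}. Then $\nabla^2u\in L^{3(n-1)/2}_\loc(\Omega)$ if and only if $\Omega$ is stadium-like.
\end{theorem}

As in \cite{CFd,CFs}, we follow the function $P=\frac12|\nabla u|^2+u$ along the gradient flow. It would be constant on each trajectory if $u$ were smooth. We control its possible increase by a one-sided commutator estimate, in the spirit of the one used for the Euler equations in \cite{CET}.

\begin{proof}
If $\Omega$ is stadium-like, then $u$ is $C^{1,1}$ by Proposition~\ref{p:known}(c). Conversely, assume that $\nabla^2u\in L^q_\loc(\Omega)$ with $q=\frac32(n-1)$, and set $\mu=\max u=\frac12\rho^2$. We first prove that
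\begin{equation}\label{f:P}
P\ge\mu\qquad\text{in }\Omega .
\end{equation}

Fix $x\in\Omega$ with $u(x)<\mu$, and let $0<\eta<\mu-u(x)$. Since $\sqrt u$ is concave, the only critical points of $u$ are its maximum points. Hence $|\nabla u|\ge2c>0$ on the compact set
\[
G=\{\tfrac12u(x)\le u\le\mu-\tfrac12\eta\}.
\]
Let $K$ be a semiconcavity constant of $u$ in a convex open set $U$ with $G\subset U\Subset\Omega$. Put $N=KI-\nabla^2u\ge0$ and $w=1+\tr N$. The equation and the argument for \eqref{f:cs} give
\begin{equation}\label{f:N}
N[\nabla u,\nabla u]=(K+1)|\nabla u|^2,\qquad |N\nabla u|\le Cw^{1/2}\qquad\text{a.e. in }U.
\end{equation}

Let $\kappa_r$ be a standard mollifier supported in a ball of radius $r$. Set $u_r=u*\kappa_r$ and $P_r=\frac12|\nabla u_r|^2+u_r$. Denote by $w_r(z)$ the mean value of $w$ over $B_{2r}(z)$. In what follows $r$ is small, and constants do not depend on it.

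Let $z\in G$ and $\xi=\nabla u_r(z)$. By \eqref{f:osc},
\[
|\xi-\nabla u(y)|\le Cr\,w_r(z)\qquad\text{for all }y\in B_r(z).
\]
Since $N\ge0$, we also have
\[
N[\xi,\xi]\ge N[\nabla u,\nabla u]+2\langle N\nabla u,\xi-\nabla u\rangle .
\]
Combining these two facts with \eqref{f:N} and Jensen's inequality, we obtain
\begin{equation}\label{f:comm}
\langle\nabla P_r,\nabla u_r\rangle(z)=\int\kappa_r(z-y)\Big((K+1)|\xi|^2-N(y)[\xi,\xi]\Big)dy\le Cr\,w_r(z)^{3/2}.
\end{equation}

Let $\gamma_r$ solve $\dot\gamma_r=\nabla u_r(\gamma_r)$ with $\gamma_r(0)=x$. As $u$ is $C^1$, we have $|\nabla u_r|\ge c$ on $G$. So $u_r$ increases along $\gamma_r$ at a rate at least $c^2$. The curve reaches the level $u_r=\mu-\eta$ at a time $\tau_r\le\mu/c^2$, without leaving $G$.

Let $U_r$ be the $2r$-neighbourhood of $\gamma_r([0,\tau_r])$. The curves have bounded length, so $|U_r|\le Cr^{n-1}$. Moreover, since the functions $u_r$ are uniformly Lipschitz, a given point belongs to $B_{2r}(\gamma_r(t))$ only for $t$ in a set of measure at most $Cr$. By Jensen's inequality and Fubini's theorem,
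\[
\int_0^{\tau_r}\big(r\,w_r(\gamma_r(t))^{3/2}\big)^{n-1}dt\le\frac Cr\int_0^{\tau_r}\!\!\int_{B_{2r}(\gamma_r(t))}w^q\,dy\,dt\le C\int_{U_r}w^q .
\]
The last integral tends to $0$ as $r\to0$, because $w^q$ is integrable in $U$. Hence H\"older's inequality and \eqref{f:comm} give
\[
P_r(x)\ge P_r(\gamma_r(\tau_r))-o(1)\ge\mu-\eta-o(1).
\]
Letting $r\to0$ and then $\eta\to0$, we get $P(x)\ge\mu$. At maximum points of $u$ this inequality is obvious, so \eqref{f:P} is proved.

Now set $W=\rho-\sqrt{\rho^2-2u}$. This function is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$. It is $C^1$ at the points of $\Omega$ where $W<\rho$, and there $|\nabla W|\ge1$ by \eqref{f:P}. Proposition~\ref{p:known}(b) says that $W\le d$.

Suppose that $W-\theta d$ has a negative minimum for some $\theta\in(0,1)$. The minimum is attained at an interior point, where $W<\rho$. Since $d$ is $1$-Lipschitz, $|\nabla W|\le\theta$ at that point, a contradiction. Thus $W=d$.

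It follows that $d$ is differentiable outside the high ridge. It is not differentiable on the high ridge, because $|\nabla d|=1$ wherever the gradient exists. The high ridge is compact, so it coincides with the cut locus.
\end{proof}

\begin{corollary}\label{c:sharp}
If $\Omega\subset\R^2$ is a bounded convex open set other than a disc or a stadium, then the solution of \eqref{f:dir} satisfies
\[
\nabla^2u\in L^{3/2,\infty}_\loc(\Omega)\setminus L^{3/2}_\loc(\Omega).
\]
For every $n\ge3$ there are bounded convex open sets in $\R^n$ with the same property.
\end{corollary}

\begin{proof}
The planar statement follows from Corollary~\ref{c:convex} and Theorem~\ref{t:rig}. Let $\omega$ be such a planar set, with solution $u_\omega$. Write $x=(x',x'')\in\R^2\times\R^{n-2}$ and define
\[
\Omega=\{x'\in\omega,\ |x''|^2<2u_\omega(x')\},\qquad u(x)=u_\omega(x')-\tfrac12|x''|^2 .
\]
The set $\Omega$ is convex because $\sqrt{u_\omega}$ is concave. Clearly $u=0$ on $\partial\Omega$ and $\nabla^2u\notin L^{3/2}_\loc(\Omega)$. It remains to check the equation.

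Let $\varphi$ touch $u$ from above at $x$. Then $\nabla\varphi(x)=(p',-x'')$ for some $p'\in\R^2$, and $\tilde\varphi=\varphi+\frac12|x''|^2$ touches $u_\omega(x')$ from above. We claim that
\[
\nabla^2\tilde\varphi(x)[\nabla\varphi(x),\nabla\varphi(x)]\ge-|p'|^2 .
\]
If $p'\ne0$, choose a linear map $\ell\colon\R^2\to\R^{n-2}$ with $\ell p'=-x''$, and use $\xi\mapsto\tilde\varphi(x+(\xi,\ell\xi))$ as a test function for $u_\omega(x'+\xi)$. If $p'=0$, use that $\nabla^2\tilde\varphi(x)$ is nonnegative in the $x''$ variables.

The claim is equivalent to $-\Dinf\varphi(x)\le|\nabla\varphi(x)|^2$. The last observation also gives $\lambda_{\max}(\nabla^2\varphi(x))\ge-1$. Test functions from below are treated in the same way, with all inequalities reversed and $\lambda_{\min}$ in place of $\lambda_{\max}$.
\end{proof}

\begin{remark}
An explicit family of local solutions displays all the exponents. Define $V$ on $[0,\infty)$ by $V(0)=0$ and $V'(t)-\arctan V'(t)=t$, so that $V'(t)\sim(3t)^{1/3}$ as $t\to0$. For $1\le k\le n-1$ set
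\[
u(x)=x_n-V(|y|),\qquad y=(x_1,\dots,x_k).
\]
This function is concave, and it solves $-\DN u=1$ classically where $y\neq0$. On $\{y=0\}$ no test function touches it from below, and those touching from above satisfy $\Dinf\varphi\ge0$. So $u$ is a viscosity solution.

Near $\{y=0\}$, the quantities $|\nabla^2u|$ and $|\nabla|\nabla u|^2|$ are comparable to $|y|^{-2/3}$ and $|y|^{-1/3}$ respectively. For $k=1$, both \eqref{f:w32} and \eqref{f:w3} are therefore sharp. For $k=n-1$, the Hessian is locally in weak $L^{3(n-1)/2}$, while $P$ is strictly increasing along the trajectory $\{y=0\}$. So the local argument leading to \eqref{f:P} cannot work with a smaller exponent.
\end{remark}

\end{document}
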